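# Every triangulation of a product of two simplices comes from the subdivision algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Von Bell showed that reduced forms of certain polynomials $P_\nu$ in the subdivision algebra encode triangulations of a product of two simplices, and asked whether these are regular. We show that they are, so his method misses almost all triangulations. We then enlarge the class of reductions, within the same algebra, so that reducing a single monomial gives exactly the triangulations of the product, regular or not. A key step is a proof that every triangulation of a product of two simplices is shellable.

## 1. Introduction

### 1.1 Known results

The *subdivision algebra* $\mathcal S(\beta)$ is the commutative $\mathbb Z[\beta]$-algebra with generators $x_{ij}$, $i\ne j$, and relations
$$x_{ih}x_{hj}=x_{ij}(x_{ih}+x_{hj}+\beta)\qquad(i,h,j\text{ distinct}).\tag{1}$$
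It is due to Mészáros [6]; von Bell [1] added the generators with $i>j$. We regard $(i,j)$ as a directed edge. For a set $A$ of edges put
$$x^A=\prod_{e\in A}x_e,\qquad (x+\beta)^A=\prod_{e\in A}(x_e+\beta),\qquad [A]=\frac{(x+\beta)^A-x^A}{\beta}.$$

Let $\nu$ be a lattice path from $(0,0)$ to $(a,b)$ with steps $E$ and $N$. Label the letters of $E\nu N$ by $1,2,\dots$ from left to right, giving the two letters of each valley $EN$ the same label. Let $I$ and $J$ be the label sets of the $E$'s and the $N$'s, and put $V=I\cup J$ and $W=I\cap J$.

Let $Y$ consist of an edge from each $i\in I\setminus W$ to the next element of $W$, and an edge to each $j\in J\setminus W$ from the previous element of $W$. Let $Z$ be the directed cycle through $W$ in increasing order. Von Bell's polynomial is
$$P_\nu=x^Y[Z]\qquad(P_\nu=x^Y\text{ if }|W|=1).$$
The vertices of $\Delta_I\times\Delta_J\cong\Delta_a\times\Delta_b$ are the pairs $(i,j)\in I\times J$. A polynomial *encodes* the simplicial complex generated by the sets $F\cup\{(h,h):h\in W\}$, where $\beta^kx^F$ runs over its terms.

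**Theorem (von Bell [1, Theorem 4.6, Corollary 4.7]).** *Apply relations (1) to $P_\nu$ from left to right, each time in all terms at once, until none applies. The result encodes a triangulation of $\Delta_a\times\Delta_b$.*

One reduction order gives the $\nu$-cyclohedral triangulation of Ceballos, Padrol and Sarmiento. Related results cover acyclic root polytopes [6], flow polytopes of augmented acyclic graphs, where the triangulations are regular [7], and certain subpolytopes of the product [2]. For the product itself, von Bell's theorem is the best result I know. After Corollary 4.7 he asks whether his triangulations are regular.

### 1.2 Rules and reductions

Given distinct vertices $h,i_1,\dots,i_r,j_1,\dots,j_r$, put
$$A=\{(h,j_1),(i_1,j_2),\dots,(i_{r-1},j_r),(i_r,h)\},\qquad B=\{(i_1,j_1),\dots,(i_r,j_r)\}.$$
The cycle $C=A\cup B$ determines $A$ and $B$. Its *rule*, of *order* $r$, is
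$$x^A[B]\ \longrightarrow\ x^B[A].\tag{2}$$
The rules of order one are the relations (1). The others are modelled on augmenting paths for bipartite matchings.

A *step* $(C,L)$ replaces $\beta^kx^Lx^A[B]$ by $\beta^kx^Lx^B[A]$ in a polynomial that contains all terms of the former. A *reduction* is a sequence of steps after which no term contains a directed path of length two. Its result is a *reduced form*. An edge set is *covering* if it touches every vertex of $V\setminus W$.

- A *batch* is a sequence of steps that use one rule and together remove every term divisible by $x^A$. A reduction is *simultaneous* if it is a sequence of batches.
- A sequence of steps is *hereditary* if, along with each step $(C,L)$, it contains the step $(C,L')$ for every $L'\subseteq L$ such that $C\cup L'$ is covering.

Von Bell's reductions are the simultaneous ones of order one.

### 1.3 New results

For $\nu=E^mN^n$ with $m,n\ge1$ there is a single valley $h$. Write $y_i=x_{ih}$ and $z_j=x_{hj}$. After renumbering, $P_\nu$ is the monomial
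$$M_{m,n}=y_1\cdots y_m\,z_1\cdots z_n.$$
A triangulation $T$ of $\Delta_{m-1}\times\Delta_{n-1}$ is determined by the polynomial $P_T=\sum_F\beta^{\operatorname{codim}F}x^F$, where $F$ runs over its interior faces. A reduction of $M_{m,n}$ *yields* $T$ if its result $R$ satisfies $R|_{y=z=0}=\beta P_T$. Setting $y=z=0$ amounts to passing to a face. This removes the cone point $(h,h)$ that every encoded complex has.

**Theorem A (main theorem).** *Every hereditary reduction of $M_{m,n}$ yields a triangulation of $\Delta_{m-1}\times\Delta_{n-1}$, and every triangulation arises in this way. Moreover, the sets of steps of hereditary reductions are in bijection with the triangulations of the convex hull of all but one vertex of $\Delta_m\times\Delta_n$.*

**Theorem B.** *Let $\nu$ be any lattice path from $(0,0)$ to $(a,b)$.*

1. *The rules (2) are identities in $\mathcal S(\beta)$. Simultaneous reductions of $P_\nu$ are hereditary, and every hereditary reduced form encodes a triangulation of $\Delta_a\times\Delta_b$.*
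2. *Let $h\in W$, and suppose $I'=\{i\in I:i<h\}$ and $J'=\{j\in J:j>h\}$ are nonempty. Every triangulation of the face $\Delta_{I'}\times\Delta_{J'}$ is the restriction of one of these triangulations.*

**Theorem C.**

1. *Von Bell's triangulations are regular, for every $\nu$ and every reduction order.*
2. *Every regular triangulation of $\Delta_{m-1}\times\Delta_{n-1}$ is yielded by a simultaneous reduction of $M_{m,n}$.*

Part 1 answers von Bell's question. For fixed $a\ge2$, the product $\Delta_a\times\Delta_b$ has $2^{\Omega(b^2)}$ triangulations, of which only $2^{O(b\log b)}$ are regular [9]. So his reductions reach a vanishing fraction of them, even if restriction to faces is allowed. Theorem A reaches all of them. Both of our changes to the notion of reduction are needed for this.

**Theorem D.**

1. *For every $k$ there are $m,n$ and a regular triangulation of $\Delta_{m-1}\times\Delta_{n-1}$ such that every hereditary reduction yielding it uses a rule of order $k$.*
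2. *Some triangulation of a product of two simplices is yielded by no simultaneous reduction.*

The proof of Theorem A uses the following result. It is classical for regular triangulations; I know of no earlier proof in general.

**Theorem E.** *Every triangulation of a product of two simplices is shellable. So is every complete simplicial fan whose rays are spanned by roots of type $A$.*

Triangulations never use new vertices.

## 2. Preliminaries

Let $D$ be a digraph. For an edge $e=(i,j)$ put $v_e=\delta_i-\delta_j$, where the $\delta_i$ are unit vectors. A *flow* is a vector $f\in\mathbb R_{\ge0}^D$. It *represents* the point $\partial f=\sum f_ev_e$. For $F\subseteq D$, let $\chi_F$ be the indicator vector of $F$, and put
$$\operatorname{cone}(F)=\{\partial f:\operatorname{supp}f\subseteq F\},\qquad F^\circ=\{\partial f:\operatorname{supp}f=F\}.$$
We call $F^\circ$ the *open cone* of $F$. Paths, cycles and forests are understood in the undirected sense unless stated otherwise. Two opposite edges form a cycle.

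A *triangulation of $D$* is a simplicial complex of edge sets such that each point of $\operatorname{cone}(D)$ is represented by exactly one flow supported on a face. Its faces are forests, and its facets are spanning trees if $D$ is connected. Direct the edges of $K_{m,n}$ from its $m$ *rows* to its $n$ *columns*. Then the triangulations of a subgraph of $K_{m,n}$ are those of the corresponding subpolytope of $\Delta_{m-1}\times\Delta_{n-1}$.

A triangulation is *regular* if, for some edge costs $c$, each flow supported on a face is the unique cheapest flow representing its point. Equivalently, for each facet $\tau$, the linear functional $\pi_\tau$ with $\pi_\tau(v_e)=c_e$ on $\tau$ satisfies
$$\pi_\tau(v_e)<c_e\quad\text{for all }e\notin\tau.\tag{3}$$
Edges lying in no face can be ignored in (3), since they can be given large costs.

We use the following standard facts about subgraphs of $K_{m,n}$ (see [4]).

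- A triangulation uses every edge, and restricts to a triangulation of every induced subgraph.
- A triangulation of a subgraph extends to the whole graph, by placing the remaining edges.
- Generic costs define a regular triangulation.
- The chains in the product order on $[m]\times[n]$ form a regular triangulation of $K_{m,n}$, the *staircase triangulation*.

**Lemma 1.** *Let $U$ be a dense convex subset of $\operatorname{cone}(D)$. Let $\mathcal F$ be a family of forests whose open cones partition $U$. Suppose that every subset $F'$ of a member of $\mathcal F$ with $F'^\circ\cap U\neq\emptyset$ belongs to $\mathcal F$. Then $\mathcal F$ generates a triangulation of $D$.*

*Proof.* For $q\in U$ let $\varphi(q)$ be the unique flow representing $q$ with support in $\mathcal F$. Let $F\in\mathcal F$. By hypothesis, $\varphi$ agrees on $U\cap\operatorname{cone}(F)$ with the linear map $\varphi_F$ inverse to $\partial|_{\mathbb R^F}$.

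Each segment in $U$ is covered by finitely many closed subsegments on which $\varphi$ is one of the $\varphi_F$. So $\varphi$ is Lipschitz, and extends continuously to $\operatorname{cone}(D)$. As $F^\circ$ is dense in $\operatorname{cone}(F)$, the extension equals $\varphi_F$ on $\operatorname{cone}(F)$. This gives uniqueness of representations. Existence holds because the closed cones cover the closure of $U$. ∎

## 3. Shellability

The viewpoint $\omega$ below adapts the visibility argument used by Kálmán and Tóthmérész to compute $h^*$-vectors [5]. The additional fact we need is that the resulting orientation is acyclic. The argument for this is inspired by Cunningham's anti-cycling rule for the network simplex method [3].

Let $D$ be a connected digraph with a *root* $t$ that can be reached by a directed path from every vertex that is not a sink. For an edge $e$ of a spanning tree $\tau$, let $S(\tau,e)$ be the vertex set of the component of $\tau-e$ that does not contain $t$. Call $e$ *good* in $\tau$ if it points towards $t$, or if $S(\tau,e)$ is a single sink of $D$. Otherwise call it *bad*.

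**Proposition 2.** *Let $\Sigma$ be a triangulation of $D$. Each face $F$ lies in a unique facet $\tau(F)$ in which all edges outside $F$ are good. There is a shelling of $\Sigma$ in which $\tau(F)$ is the first facet containing $F$, for every $F$.*

*Proof.* For small $\varepsilon>0$ put
$$\omega=\sum_{i\text{ not a sink}}(\delta_i-\delta_t)+\varepsilon\sum_{e\in D}v_e\ \in\operatorname{cone}(D).$$
Expand $\omega$ in the basis given by a spanning tree $\tau$. The coefficient of $v_e$ is $\pm\sum_{i\in S(\tau,e)}\omega_i$, with the plus sign exactly when $e$ points towards $t$. The sum is positive if $S(\tau,e)$ contains a non-sink. Otherwise $S(\tau,e)$ is a single sink, $e$ points away from $t$, and the sum is negative. So good edges have positive coefficients and bad edges have negative ones.

Take $q\in F^\circ$. Some facet contains $q+\eta\omega$ in its cone for all small $\eta>0$. A facet does so if and only if it contains $F$ and its other edges are good. In that case $q+\eta\omega$ lies in its open cone, so the facet is unique.

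If $e$ is bad in a facet $\tau$, write $\tau\to\tau'$ for $\tau'=\tau(\tau-e)$. Then $\tau'=\tau-e+e'$, where $e'$ is good and $S(\tau',e')=S(\tau,e)$. This set is not a single sink. So each arrow removes an edge pointing away from $t$ and inserts an edge pointing towards $t$.

Suppose the arrows form a directed cycle. Consider the forest of edges common to all trees of the cycle, and let $X$ be the vertex set of its component containing $t$. The trees are not all equal, so $X$ is not the whole vertex set. Hence one of the trees has an edge $e$ with exactly one end in $X$.

In every tree of the cycle that contains $e$, the end in $X$ is the one nearer to $t$. Thus $e$ always points the same way relative to $t$. But $e$ is not common to all the trees, so it is removed by one arrow and inserted by another. This is a contradiction.

Order the facets so that $\tau'$ precedes $\tau$ whenever $\tau\to\tau'$. The first facet containing $F$ has no bad edge outside $F$, so it is $\tau(F)$. Consequently, the faces of a facet that lie in no earlier facet are exactly those containing all its bad edges. This is the shelling condition. ∎

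**Proof of Theorem E.** In $K_{m,n}$ any column is a root. The digraph of a complete fan is strongly connected, so any vertex is a root. ∎

## 4. Proof of Theorem B(1)

### 4.1 The rules are identities

Traverse a cycle that is not directed. Let $A$ and $B$ be its forward and backward edges, and put
$$\Phi(A,B)=x^B[A]-x^A[B]=\frac{x^B(x+\beta)^A-x^A(x+\beta)^B}{\beta}.$$
We show by induction on the length that $\Phi(A,B)=0$ in $\mathcal S(\beta)$. For a triangle this is (1).

For a longer cycle, order the vertices so that all its edges increase, and add an increasing chord $e$. This gives two shorter non-directed cycles $(A_1,B_1+e)$ and $(A_2+e,B_2)$, where $A=A_1\sqcup A_2$ and $B=B_1\sqcup B_2$. Define the polynomials
$$p_k=x^{B_k}(x+\beta)^{A_k},\qquad q_k=x^{A_k}(x+\beta)^{B_k},\qquad d_k=(p_k-q_k)/\beta.$$
The two shorter cycles have $\Phi_1=x_ed_1-q_1$ and $\Phi_2=x_ed_2+p_2$. In the polynomial ring,
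$$d_1\Phi_2-d_2\Phi_1=d_1p_2+d_2q_1=(p_1p_2-q_1q_2)/\beta=\Phi(A,B).$$
This completes the induction.

### 4.2 The geometry of a step

Let $D_\nu=\{(i,j)\in I\times J:i\ne j\}$. Every $q\in\operatorname{cone}(D_\nu)$ has coordinate sum zero, is nonnegative on $I\setminus W$, and is nonpositive on $J\setminus W$. Conversely, every such $q$ is represented on $Y\cup Z$. The flow on $Y$ is forced. If $|W|\ge2$, the flow on $Z$ is unique once its minimum is required to be zero.

Let $\Omega$ be the relative interior of this cone, where all the inequalities are strict. An open cone $F^\circ$ lies in $\Omega$ if $F$ is covering, and misses $\Omega$ otherwise. So $P_\nu$ has the form
$$\sum_{F\in\mathcal P}\beta^{|V|-1-|F|}x^F,\tag{4}$$
where $\mathcal P$ is a family of forests of $D_\nu$ whose open cones partition $\Omega$. We identify terms with their forests.

**Lemma 3.** *A step $(C,L)$ preserves the form (4). The set $L$ is disjoint from $C$, and $C$ is the only cycle of $C\cup L$. The step replaces its* inputs *$A\cup B'\cup L$, for $B'\subsetneq B$, by its* outputs *$A'\cup B\cup L$, for $A'\subsetneq A$. The open cones of the inputs partition $(C\cup L)^\circ$, and so do those of the outputs.*

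*Proof.* For $e\in B$, the multiplier of the step times $x^{C-e}$ is a term, hence a forest. This gives the statements about $L$. Also $A\subseteq D_\nu$ implies $B\subseteq D_\nu$.

Let $q\in(C\cup L)^\circ$. The flows on $C\cup L$ representing $q$ form a segment parallel to $\chi_B-\chi_A$. The support is an input at one end, an output at the other, and $C\cup L$ in between. Conversely, every flow whose support is an input or an output is an end of such a segment. This proves the partition statements. The exponents of $\beta$ are correct because (2) is homogeneous. ∎

Call a family of edge sets *closed* if it contains all covering subsets of its members. The terms of $P_\nu$ form a closed family. By Lemma 1, a closed family $\mathcal P$ as in (4) is the family of covering faces of a triangulation of $D_\nu$.

**Lemma 4.** *Suppose the current family $\mathcal P$ is closed.*

1. *Any batch is hereditary and produces a closed family. Faces not containing $A$ remain faces, and $B$ becomes a face.*
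2. *The reduction can be completed by batches of order one.*

*Proof.* (1) Let $(C,L)$ be a step of the batch, and let $L'\subseteq L$ with $C\cup L'$ covering. Then $A\cup L'\in\mathcal P$, and the batch can remove this term only by the step $(C,L')$. So the batch is hereditary.

A covering subset of an output that contains $B$ is therefore again an output. A covering subset of an output that does not contain $B$ lies in an input. It thus belongs to $\mathcal P$, and it survives because it does not contain $A$. Covering subsets of untouched terms are untouched. So the new family is closed. Finally, any subset of an input that does not contain $A$ lies in an output, and so does $B$.

(2) If a term contains $(i,h)$ and $(h,j)$, the batch of order one for this pair can be performed. The edge $(i,j)$ was in no face before, by uniqueness of representation. So the number of edges in use grows with each batch, and the process stops. ∎

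In particular, simultaneous reductions are hereditary.

**Lemma 5.** *In a hereditary reduction of $P_\nu$, the family $\mathcal H$ of all terms that occur at any time is closed.*

*Proof.* Induct on the time at which a term appears. Let $F$ be a covering subset of an output of $(C,L)$. If $B\subseteq F$, then $F$ is an output of $(C,F\cap L)$, which is a step by heredity. Otherwise $F$ lies in an input, which appeared earlier. ∎

Every input contains a directed path of length two. So the final terms are exactly the members of $\mathcal H$ containing no such path. They form a closed family, and therefore generate a triangulation $\Sigma$ of $D_\nu$.

It remains to pass to $\Delta_I\times\Delta_J$. Prescribe nonnegative row sums $\rho$ and column sums $\gamma$ with equal totals, and extend both by zero to $V$. Consider a nonnegative $I\times J$ matrix with these sums, supported on a face of the encoded complex. Its off-diagonal part must be the flow $f$ on $\Sigma$ representing $\rho-\gamma$. This determines the matrix.

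Conversely, in $f$ no vertex has both inflow and outflow. So adding the entries $\min(\rho_h,\gamma_h)$ at $(h,h)$, for $h\in W$, gives a matrix with the required sums. Hence the encoded complex is a triangulation. ∎

## 5. Proof of Theorems A and B(2)

Let $\nu=E^mN^n$. Split $h$ into a new row $s$ and a new column $t$, so that $y_i$ becomes the edge $(i,t)$ and $z_j$ becomes $(s,j)$. This identifies the edges of $D_\nu$ with those of
$$G=K_{m+1,n+1}-(s,t).$$
The cycles $C$ of the rules become exactly the $s$–$t$ paths of $G$, and $A$ is the set of edges traversed forwards. Call a forest of $G$ *vertical* if it contains an $s$–$t$ path, and *horizontal* otherwise. It is covering if it touches all vertices other than $s$ and $t$.

We will stack the steps of a reduction into a triangulation of $G$, one dimension higher. This idea is familiar from Rambau's work on cyclic polytopes [8].

Write a point of $\operatorname{cone}(G)$ as $(\rho,\gamma,\lambda)$. Here $\rho$ and $\gamma$ are the sums at the original rows and columns, and $\lambda$ is the total flow on $K_{m,n}$. The cone is given by
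$$\rho,\gamma\ge0,\qquad 0\le\lambda\le\lambda_{\max}:=\min\Big(\sum\rho_i,\sum\gamma_j\Big).$$
In $D_\nu$ the same flow represents the point with coordinates $(\rho,\gamma)$. Adding $\chi_B-\chi_A$ to a flow fixes $(\rho,\gamma)$ and raises $\lambda$ by one.

**Proposition 6.** *For each hereditary reduction of $M_{m,n}$ there is a unique triangulation $\widehat T$ of $G$ whose vertical covering faces are the sets $C\cup L$ of its steps. The final terms are the covering faces of $\widehat T$ that have no $y$-edge or no $z$-edge.*

*Proof.* Let $\mathcal F$ consist of $\mathcal H$ and the sets $C\cup L$ of the steps. These are forests of $G$. A subset of $C\cup L$ either contains $C$ or lies in an input or an output. So $\mathcal F$ is closed, by heredity and Lemma 5.

Fix strictly positive $\rho$ and $\gamma$. Follow the flow representing $(\rho,\gamma)$ whose support is a current term. It starts at $\lambda=0$ and ends at $\lambda=\lambda_{\max}$. Whenever a step removes its support, let it move along the segment in the proof of Lemma 3. Along this segment $\lambda$ increases strictly.

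By Lemma 3, this trajectory consists of all flows with sums $(\rho,\gamma)$ and support in $\mathcal F$. It meets each value of $\lambda$ once. Hence, in $G$, the open cones of $\mathcal F$ partition the part of $\operatorname{cone}(G)$ where $\rho,\gamma>0$.

Lemma 1 now gives $\widehat T$, and $\mathcal H$ is its family of horizontal covering faces. The description of the final terms follows. Uniqueness holds because all facets are vertical and covering. ∎

**Proposition 7.** *Every triangulation $\widehat T$ of $G$ arises in this way.*

*Proof.* Regard each vertical covering face $F=C\cup L$ as a prospective step. Its inputs and outputs are horizontal covering faces. This set of steps is hereditary because $\widehat T$ is a simplicial complex. We must show that the steps can be carried out in some order.

Let $H$ be a horizontal covering face, and let $(\rho,\gamma,\lambda)\in H^\circ$. Suppose $H$ has both a $y$-edge and a $z$-edge, so that $\lambda<\lambda_{\max}$. For all small $\eta>0$, the point $(\rho,\gamma,\lambda+\eta)$ lies in $F^\circ$ for one fixed face $F\supseteq H$. The span of $F$ contains $\delta_s-\delta_t$, so $F=C\cup L$ is vertical. The flows representing the two points differ by $\eta(\chi_B-\chi_A)$. Therefore $A\cup L\subseteq H$, and $H$ is an input of $F$.

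Conversely, if $H$ is an input of $F$, then $(\rho,\gamma,\lambda+\eta)\in F^\circ$ for small $\eta>0$. So $H$ is an input of exactly one step, its *successor*.

In the same way, decreasing $\lambda$ shows that if $H$ has an edge of $K_{m,n}$, then $H$ is an output of exactly one step, its *predecessor*. The only covering set without such an edge is the initial term $M_{m,n}$. It is a face, since flows with $\lambda=0$ are forced.

It therefore suffices to order the steps so that:

> (∗) whenever $H$ has a predecessor $F$ and a successor $F'$, the step $F$ comes before $F'$.

Then all inputs of a step are present when it is performed, and no term with both a $y$ and a $z$ remains at the end.

Extend $\widehat T$ to a triangulation of $K_{m+1,n+1}$, and apply Proposition 2 with root $t$. Order the steps $F$ by the position of $\tau(F)$ in the shelling, breaking ties arbitrarily.

Let $H$, $F=C\cup L$ and $F'=C'\cup L'$ be as in (∗). The edges of $F\setminus H$ belong to $A$, so they point towards $t$ in $\tau(F)$ and are good. Hence $\tau(H)=\tau(F)$. Since $\tau(F')$ contains $H$, it does not precede $\tau(H)$.

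Finally, $C\ne C'$, because $H$ contains all forward edges of $C'$ but not all those of $C$. A tree has only one $s$–$t$ path, so $\tau(F)\ne\tau(F')$. This proves (∗). ∎

**Proof of Theorem A.** Propositions 6 and 7 give the bijection. Let $T$ be the restriction of $\widehat T$ to $K_{m,n}$. The terms that survive setting $y=z=0$ are the faces of $T$ touching every row and column, that is, its interior faces. By (4), their sum is $\beta P_T$. Every $T$ extends to some $\widehat T$, so every $T$ occurs. ∎

**Proof of Theorem B(2).** Put $\sigma=\{(i,h):i\in I'\}\cup\{(h,j):j\in J'\}$. One facet of the initial triangulation of $D_\nu$ contains directed paths from every vertex of $I'$ to $h$, and from $h$ to every vertex of $J'$.

If a facet contains $(i,i')$ and $(i',h)$, the batch for this pair produces a facet with $(i,h)$ in place of $(i,i')$. Paths leaving $h$ can be shortened in the same way. So batches lead to a triangulation $\Sigma$ having $\sigma$ as a face.

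Extend the given triangulation $T$ to a triangulation $\widehat T$ of the graph $G$ built on $I'$ and $J'$. For $F\in\widehat T$, let $\sigma(F)\subseteq\sigma$ consist of the edges at those vertices of $I'\cup J'$ that $F$ touches.

Write each current term as $\sigma'\cup Q$, with $\sigma'\subseteq\sigma$ and $Q\cap\sigma=\emptyset$. Reduce its factor $x^{\sigma'}$, if it is not already reduced, by applying Proposition 7 to the corresponding restriction of $\widehat T$.

Consider the sets $F\cup Q$ with $F\in\widehat T$ and $Q\cap\sigma=\emptyset$ such that $\sigma(F)\cup Q$ is a covering face of $\Sigma$. They form a closed family. The steps just performed are its members with $F$ vertical. The resulting terms are its members in which $F$ has no $y$-edge or no $z$-edge. So the steps are hereditary, and the resulting terms form a closed family, whose triangulation contains $T$.

Finish by Lemma 4. The faces of $T$ contain no directed path of length two, so they survive. ∎

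## 6. Proof of Theorem C

**(1)** The initial triangulation of $D_\nu$ is regular: give all edges of $Y\cup Z$ cost $1$.

Suppose the current triangulation is regular with costs $c$, and apply the batch with $A=\{e,e'\}$ and $B=\{g\}$. The edge $g$ was not in use. Each facet $\tau\supseteq A$ is replaced by $\tau-e+g$ and $\tau-e'+g$, and the other facets stay. This is a stellar subdivision. Set $c_g=c_e+c_{e'}-\varepsilon$.

At $\varepsilon=0$, each facet has the same functional as the old facet it comes from. All inequalities (3) are then strict, except those for $e$ at $\tau-e+g$ and for $e'$ at $\tau-e'+g$. For $\varepsilon>0$, the first of these reads $c_g-c_{e'}<c_e$, which is true, and the second is symmetric. So regularity is preserved for small $\varepsilon>0$.

At the end every edge $(i,j)$ of $D_\nu$ is in use. Indeed, a flow representing $\delta_i-\delta_j$ without a directed path of length two is supported on $(i,j)$.

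Give the pairs $(h,h)$ cost $0$. For a facet $\tau$, write $\pi_\tau(\delta_i-\delta_j)=p_i-p_j$. Then $p_i-p_j\le c_{ij}$ on $I\times J$, with equality exactly on $\tau\cup\{(h,h):h\in W\}$. So the encoded triangulation is regular.

**(2)** Perturb costs defining $T$, and extend them to costs $c$ on $G$ that are linearly independent over $\mathbb Q$. Let $\widehat T$ be the resulting regular triangulation. The numbers $\ell(C)=c(B)-c(A)$ are distinct for distinct $s$–$t$ paths. Order the steps of $\widehat T$ by increasing $\ell$.

Let $H$ be a horizontal covering face whose successor has path $C'=A'\cup B'$. Let $f$ be a flow with support $H$, and let $\eta>0$ be small.

If the predecessor of $H$ has path $C$, then $f-\eta(\chi_B-\chi_A)+\eta(\chi_{B'}-\chi_{A'})$ is a different flow representing $\partial f$. It costs more than $f$, so $\ell(C)<\ell(C')$. Thus (∗) holds.

Now let $C$ be any $s$–$t$ path with $A\subseteq H$. The flows $f+\eta(\chi_B-\chi_A)$ and $f+\eta(\chi_{B'}-\chi_{A'})$ represent the same point, and the second is the cheapest. So $\ell(C')\le\ell(C)$. Hence no term containing $A$ is left once the steps with rule $C$ are done. These steps therefore form a batch. ∎

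## 7. Proof of Theorem D

A triangulation $T$ has many extensions $\widehat T$ to $G$, and we must control all of them.

**Lemma 8.** *Let $T_0$ be a triangulation of $K_{k,k}$ with a marked row and a marked column. For large $d$ there is a triangulation $T$ of $K_{kd,kd}$, regular if $T_0$ is, with the following property. For every extension $\widehat T$ of $T$ to $G$, there is a copy of $T_0$ in $T$, with marked row $a_0$ and marked column $b_0$, such that $F\cup\{y_{a_0},z_{b_0}\}\in\widehat T$ for every face $F$ of the copy.*

*Proof.* **Construction.** Index the rows by $(i,a)$ and the columns by $(j,b)$, with $i,j\in[d]$ and $a,b\in[k]$. For each *block* $(i,j)$ choose a relabelled copy $T_{ij}$ of $T_0$. Declare a set of edges $((i,a),(j,b))$ to be a face of $T$ if:

1. its pairs $(i,j)$ form a chain;
2. for each $i$, its pairs $(a,j)$ form a chain;
3. for each $j$, its pairs $(i,b)$ form a chain;
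4. for each $(i,j)$, its pairs $(a,b)$ form a face of $T_{ij}$.

Prescribe the row and column sums of a flow. By the staircase triangulation, condition 1 gives exactly one choice for the block totals. Conditions 2 and 3 then give exactly one choice for the row and column sums within each block. Condition 4 gives exactly one flow in each block. So $T$ is a triangulation.

If $T_0$ is regular, these four choices minimize linear costs $c_1,\dots,c_4$. Then $T$ is regular, with costs $c_1+\varepsilon(c_2+c_3)+\varepsilon^2c_4$ for small $\varepsilon>0$.

**Monotonicity.** Let $\widehat T$ extend $T$, and restrict it to one block together with $s$ and $t$. Each facet $\tau$ of $T_{ij}$ extends there to a facet
$$\tau\cup\{y_{(i,\alpha(\tau))},\,z_{(j,\alpha'(\tau))}\}.$$
Fix one such extension for each $\tau$. We claim that $\alpha(\tau)\ge\alpha(\tau')$ whenever $\tau$ lies in block $(i,j)$ and $\tau'$ lies in block $(i,j')$ with $j<j'$.

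Suppose not, and put $p=(i,\alpha(\tau))$ and $p'=(i,\alpha(\tau'))$. Choose edges $(p',u_1)\in\tau$ and $(p,u_2)\in\tau'$, and put $u_0=t$. For each $l$ modulo $3$, the pair $\{(p,u_l),(p',u_{l+1})\}$ is a face of $\widehat T$. For $l=0$ and $l=2$ this follows from the choice of $\alpha$, and for $l=1$ from the definition of $T$.

By uniqueness of representation, no pair $\{(p',u_l),(p,u_{l+1})\}$ is then a face. Now restrict $\widehat T$ to this $K_{2,3}$. The three edges at $p$ form a face. A facet containing them also has an edge $(p',u_l)$, and so contains a forbidden pair. This proves the claim. The symmetric statement holds for $\alpha'$.

**Counting.** The *record* of $\widehat T$ lists the maximum and minimum of $\alpha$ and of $\alpha'$ on each block. For fixed $i$, the entries for $\alpha$ form a weakly decreasing sequence of length $2d$ in $[k]$. The same holds for $\alpha'$ when $j$ is fixed. There are at most $(2d+1)^{2kd}$ records with this monotonicity. In each of them, both $\alpha$ and $\alpha'$ are constant on at least $d^2-2kd$ blocks.

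Choose the relabellings $T_{ij}$ independently and uniformly at random, and fix a monotone record. The probability that none of its constant blocks has marked pair equal to $(\alpha,\alpha')$ is at most $(1-k^{-2})^{d^2-2kd}$. For large $d$,
$$(2d+1)^{2kd}(1-k^{-2})^{d^2-2kd}<1.$$
So some choice of the $T_{ij}$ works for every record. ∎

**Proof of Theorem D(1).** Let $T_0$ be the staircase triangulation of $K_{k,k}$, with row $1$ and column $k$ marked. It contains the path $(1,1),(2,1),(2,2),\dots,(k,k)$, which joins the marked vertices and visits all $2k$ vertices. Take $T$ from Lemma 8.

Every extension $\widehat T$ then contains an $s$–$t$ path of order $k$. By Proposition 6, a facet containing this path is a step of order $k$. ∎

**Proof of Theorem D(2).** We first record a constraint on simultaneous reductions.

*Claim. Let $\widehat T$ come from a simultaneous reduction. Let $C$ and $C'=A'\cup B'$ be distinct $s$–$t$ paths in $\widehat T$ with $C\cup A'\in\widehat T$. Then the first batch for $C$ precedes the first batch for $C'$.*

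No step increases the total mass $\sum_e f_e$ of the flow representing a point of $\Omega$. By continuity, no batch increases it for any point of $\operatorname{cone}(D_\nu)$. After a batch for $C'$, the point $\partial\chi_{A'}$ is represented by $\chi_{B'}$, whose mass is less than $|A'|$. So $A'$ is never a face again.

A facet containing $C\cup A'$ is a step with rule $C$. Since $A'$ does not contain $C$, it lies in an input or an output of this step. So $A'$ is a face just before or just after some batch for $C$. This proves the claim.

**A cyclic example.** We construct a hereditary reduction of $M_{4,4}$. First apply the batches for $y_1z_3$ and $y_2z_4$, and call the resulting triangulation $\Sigma$. With indices modulo $4$, put
$$A_l=\{y_l,z_l\},\qquad B_l=\{x_{ll}\},\qquad C_l=A_l\cup B_l,$$
where $x_{ll}$ joins row $l$ to column $l$. Each $A_{l-1}\cup A_l$ is a face of $\Sigma$, but $A_1\cup A_3$ and $A_2\cup A_4$ are not. So each term contains at most two of the $A_l$, and if it contains two, they are consecutive.

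To a term containing only $A_l$, apply the rule $C_l$. To a term containing $A_{l-1}\cup A_l$, apply $C_{l-1}$, and then apply $C_l$ to the three outputs.

The steps using $C_l$ are exactly the steps of the batch for $C_l$ that one would perform after applying the batch for $C_{l-1}$ to $\Sigma$. So they are hereditary. The four substitutions commute, so the resulting polynomial is the same as after the four batches. Its terms therefore form a closed family, and we finish by Lemma 4.

Apply Proposition 6 and place the missing edge. This gives a triangulation $T_0$ of $K_{5,5}$ with
$$C_l\cup B_{l-1}\in T_0\quad\text{for all }l\bmod 4.$$
Mark the extra row and the extra column of $T_0$, and take $T$ from Lemma 8.

Suppose a simultaneous reduction yields $T$. Consider its triangulation $\widehat T$ and the copy of $T_0$ given by the lemma. Each $\widehat C_l=C_l\cup\{y_{a_0},z_{b_0}\}$ is an $s$–$t$ path in $\widehat T$. It traverses $C_l$ from the marked column to the marked row, so its forward edges are $\widehat A_l=B_l\cup\{y_{a_0},z_{b_0}\}$.

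Thus $\widehat C_l\cup\widehat A_{l-1}\in\widehat T$ for every $l$. By the claim, the first batch for $\widehat C_l$ precedes the first batch for $\widehat C_{l-1}$, for every $l$ modulo $4$. This is impossible. ∎

## References

1. M. von Bell, *A subdivision algebra for a product of two simplices via flow polytopes*, arXiv:2205.09168.
2. M. von Bell and M. Yip, *On the subdivision algebra for the polytope $\mathcal U_{I,\bar J}$*, arXiv:2205.10594.
3. W. H. Cunningham, *A network simplex method*, Math. Programming 11 (1976), 105–116.
4. J. A. De Loera, J. Rambau and F. Santos, *Triangulations: Structures for Algorithms and Applications*, Springer, 2010.
5. T. Kálmán and L. Tóthmérész, *$h^*$-vectors of graph polytopes using activities of dissecting spanning trees*, arXiv:2203.17127.
6. K. Mészáros, *Root polytopes, triangulations, and the subdivision algebra, I*, arXiv:0904.2194.
7. K. Mészáros, *$h$-polynomials via reduced forms*, Electron. J. Combin. 22(4) (2015), P4.18.
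8. J. Rambau, *Triangulations of cyclic polytopes and higher Bruhat orders*, Mathematika 44 (1997), 162–194.
9. F. Santos, *The Cayley trick and triangulations of products of simplices*, arXiv:math/0312069.
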